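\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\Hh}{\mathrm{H}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\Cyc}{\mathrm{Cycle}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}

\begin{document}

\title{Modular complexes, two-connected graphs\\ and modular manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma\subset\GL_m(\Z)$ be a subgroup of finite index, $m\le 4$. Goncharov related the cohomology of $\Gamma$ to the modular complex, and through it to the motivic fundamental group of $\mathbb{G}_m-\mu_N$. We give a short proof of his comparison theorem.

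We read Voronoi cells as graphs and filter them by the number of blocks. The first page of the resulting spectral sequence is the modular complex. Polygons account for the first shuffle relations, and wheels for the second.

One case of the original statement, the first cohomology group in rank $4$, is false. We give a counterexample and determine the correction term. The theorem on cyclotomic Lie algebras is not affected.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Modular complexes and cohomology of modular manifolds}

Let $L$ be a lattice of rank $m$. The modular complex $\M^*(L)$ of \cite{G98} is a complex of $\mathrm{Aut}(L)$-modules in the degrees $[1,m]$, built from the double shuffle relations; see Section \ref{s21}. The Steinberg module $\St(L)$ is the top reduced homology group of the Tits building of $L\otimes\Q$. Denote by $\varepsilon$ the determinant character.

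\begin{theorem}\label{T1}
For $m\le4$ there is an exact sequence of $\mathrm{Aut}(L)$-modules over $\Z$
$$
0\lra \M^1(L)\lra\dots\lra \M^m(L)\lra\St(L)\lra0 .
$$
\end{theorem}

The Voronoi complex and its truncation are also resolutions of $\St(L)$. So Theorem \ref{T1} gives the quasi-isomorphism between the modular and truncated Voronoi complexes, which is the main result of \cite[Section 4]{G19}. Passing to group cohomology we obtain the following.

\begin{theorem}\label{T2}
Let $\Gamma\subset\mathrm{Aut}(L)$ have finite index, and let $V$ be a $\Q[\Gamma]$-module.

i) There are canonical isomorphisms
$$
\Hh^i(\M^*(L)\otimes_\Gamma V)=
\begin{cases}
\Hh^{i-1}(\Gamma,V\otimes\varepsilon), & m=2,\quad i=1,2,\\
\Hh^{i}(\Gamma,V), & m=3,\quad i=1,2,3,\\
\Hh^{i+2}(\Gamma,V\otimes\varepsilon), & m=4,\quad i=2,3,4.
\end{cases}
$$

ii) For every $m\ge2$ one has $\Hh^m(\M^*(L)\otimes_\Gamma V)=\Hh^{m(m-1)/2}(\Gamma,V\otimes\varepsilon^{m-1})$.

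iii) For $m=4$ there is an exact sequence
$$
\bigoplus_s V^{\Gamma_s}\lra \Hh^3(\Gamma,V\otimes\varepsilon)\lra \Hh^1(\M^*(L)\otimes_\Gamma V)\lra0 .
$$
Here $s$ runs over representatives of the $\Gamma$-orbits of splittings $L=L_3\oplus L_1$ of ranks $3$ and $1$, and $\Gamma_s$ is the stabilizer of $s$.
\end{theorem}

We compare this with \cite[Theorem 1.7]{G19}.

\paragraph{1.} Parts i) and ii) are exactly that theorem, apart from the case $m=4$, $i=1$. In that case \cite{G19} asserts that the second map in iii) is an isomorphism. By iii) this holds whenever all $V^{\Gamma_s}$ vanish.

\paragraph{2.} In general the assertion is false. For $\Gamma=\GL_4(\Z)$ and $V=\Q$ the target is zero and the source is not; see Section \ref{s52}. The reason is that in rank $4$ the module $\M^2(L)\otimes\Q$ is not flat, so a quasi-isomorphism need not survive $\otimes_\Gamma V$. With the derived tensor product, the formulas in i) hold for all $i$.

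\subsection{Cyclotomic Lie algebras of level $p$}

Let $p$ be a prime, and let $\Gamma_1(m;p)\subset\GL_m(\Z)$ be the stabilizer of $(0,\dots,0,1)$ modulo $p$. The motivic Galois Lie algebra acts on $\pi_1^{\mathcal M}(\mathbb G_m-\mu_p)$. Take its image, pass to the associated graded for the depth filtration, and dualize the part where weight equals depth. This is the diagonal cyclotomic Lie coalgebra $\mathcal C_\bullet(\mu_p)$. Adding a generator $\gamma^{\mathcal M}$ of weight $1$ with zero cobracket gives $\widehat{\mathcal C}_\bullet(\mu_p)$. Write $\Hh^i_{(m)}$ for the weight $m$ part of its cohomology. We recover \cite[Theorems 1.2 and 1.3]{G19} as stated there.

\begin{theorem}\label{T3}
For every $m\geq 2$ one has $\Hh^m_{(m)}=\Hh^{m(m-1)/2}(\Gamma_1(m;p),\varepsilon^{m-1})$. Moreover,
\begin{align*}
\Hh^i_{(2)}&=\Hh^{i-1}(\Gamma_1(2;p),\varepsilon),&& i=1,2,\\
\Hh^i_{(3)}&=\Hh^{i}(\Gamma_1(3;p),\Q),&& i=1,2,3,\\
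\Hh^i_{(4)}&=\Hh^{i+2}(\Gamma_1(4;p),\varepsilon),&& i=2,3,4,
\end{align*}
and $\Hh^1_{(4)}$ is a quotient of $\Hh^3(\Gamma_1(4;p),\varepsilon)$.
\end{theorem}

\subsection{The method and earlier work}

\paragraph{The key ideas.} In the range we need, a Voronoi cell is a connected graph on $m+1$ vertices. Such a graph is the product of its blocks. So the Voronoi complex, like the modular complex, is a free graded commutative algebra, and it suffices to compare the generators. These are the two-connected graphs on at most five vertices. Dissected polygons give the first shuffle relations. The wheel gives the second, with signs forced by its rotational symmetry. The remaining graphs cancel in pairs.

\paragraph{Earlier work.} The ranks $2$ and $3$ were treated in \cite{G98,G01}. The rank $4$ proof in \cite{G19} uses the Ginzburg--Kapranov theorem, the fourteen orbits of cells of dimension $3$ to $7$ listed in \cite{LS}, an auxiliary complex, and long identities between cells. It shows separately that a map of complexes is injective, using an appendix by Malkin, and that its cokernel is acyclic. All of this is replaced by Section \ref{s4}.

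The plan of comparing with Voronoi's complex is Goncharov's, and so is the map $\psi$ below, which he writes as a sum over plane trees. He filters a complex of forests by the number of components; we apply such a filtration to the Voronoi complex itself. The two cancellations in Section \ref{s41} appear in coordinates in \cite[Section 4.3]{G19}. Products of cells, and the relation of graph complexes to $\GL_m(\Z)$, are studied in \cite{AMP,BCGP,PW}. The homology of two-connected graphs on a fixed vertex set was computed in \cite{BBLSW,T}. We use no result of these five papers.

\paragraph{What is quoted.} Theorems \ref{T1} and \ref{T2} rest only on Voronoi's reduction theory, the list of perfect forms of rank $\le4$, and Borel--Serre duality. Theorem \ref{T3} also uses Kazhdan's vanishing theorem and the basic properties of motivic correlators \cite{G08,Mal}. These properties are the input of the realization map \cite[Theorem 1.6]{G19}. We need that map only when weight equals depth, and we claim no simplification of the motivic input.

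\section{Modular complexes}

\subsection{Polygons and the double shuffle relations}\label{s21}

Throughout, $n=m+1$. An \emph{affine basis} of $L$ is a set of $n$ points of $L$ whose differences generate $L$. A \emph{polygon} is an ordered affine basis up to translation. We denote it by its vertices or by its sides:
$$
\langle u_1:\dots:u_n\rangle=\langle v_1,\dots,v_n\rangle=[v_1,\dots,v_m],\qquad v_i=u_{i+1}-u_i,\quad i\in\Z/n\Z .
$$
Let $\sh$ be the shuffle product of words. The group $\M^1(L)$ is generated by the polygons, subject to the \emph{first} and \emph{second shuffle relations}
$$
\langle v_1\dots v_k\sh v_{k+1}\dots v_m,\ v_n\rangle=0,\qquad
\langle u_1\dots u_k\sh u_{k+1}\dots u_m:u_n\rangle=0,\qquad 0<k<m .
$$
For $m=1$ the relation is $[v]=[-v]$.

The group $\M^k(L)$ is the direct sum of the groups $\M^1(L_1)\otimes\dots\otimes\M^1(L_k)$ over the unordered splittings $L=L_1\oplus\dots\oplus L_k$ into non-zero sublattices. The factors are regarded as odd. The differential is the derivation with
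\begin{equation}\label{diff}
\partial\langle v_1,\dots,v_n\rangle=-\Cyc_n\sum_{k=1}^{m-1}[v_1,\dots,v_k]\wedge[v_{k+1},\dots,v_m],
\end{equation}
where $\Cyc_n$ is the sum over the cyclic shifts of the indices.

Let $\widehat\M^1(L)$ be generated by the polygons, subject to the first shuffle relations and the \emph{dihedral relations}
$$
\langle v_1,\dots,v_n\rangle=\langle v_2,\dots,v_n,v_1\rangle=\langle -v_1,\dots,-v_n\rangle=(-1)^n\langle v_n,\dots,v_1\rangle .
$$
The next lemma is due to Goncharov.

\begin{lemma}\label{pres}
For $m\le2$ one has $\M^1(L)=\widehat\M^1(L)$. For $m=3,4$ the group $\M^1(L)$ is the quotient of $\widehat\M^1(L)$ by the \emph{wheel relations}
\begin{equation}\label{wheel}
\Pi_1+\dots+\Pi_m=0,\qquad \Pi_i=\langle u_0:u_i:\dots:u_m:u_1:\dots:u_{i-1}\rangle ,
\end{equation}
where $(u_0,\dots,u_m)$ runs over the ordered affine bases.
\end{lemma}

\begin{proof}
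Let $m\ge2$. We use the antipode identity of the shuffle algebra:
\begin{equation}\label{anti}
\sum_{k=0}^m(-1)^k\,x_k\dots x_1\sh x_{k+1}\dots x_m=0 .
\end{equation}
It shows that in $\M^1(L)$, reversing $v_1,\dots,v_m$, or reversing $u_1,\dots,u_m$, multiplies a polygon by $(-1)^n$. Composing the two reversals gives
$$
\langle v_1,\dots,v_n\rangle=\langle v_n,v_1,\dots,v_m\rangle^-,
$$
where the superscript negates all sides. Apply this to the terms of a first shuffle relation, with $x,y,z$ sides and $w$ the word of the remaining sides:
$$
0=\langle x\sh wy,\,z\rangle=\langle z,\,x\sh w,\,y\rangle^-+\langle z,w,y,x\rangle^- .
$$
On the other hand,
$$
0=\langle x\sh zw,\,y\rangle^-=\langle z,\,x\sh w,\,y\rangle^-+\langle x,z,w,y\rangle^- .
$$
Comparing the two gives cyclic symmetry. Hence all dihedral relations hold in $\M^1(L)$.

Now work in $\widehat\M^1(L)$. The two end terms of (\ref{anti}), taken for the vertices, cancel by dihedral symmetry. For $m=2$ this proves the second shuffle relation. For $m=4$ it reduces the relation with $k=2$ to those with $k=1,3$. Finally, the relations with $k=1$ or $m-1$ are the relations (\ref{wheel}), by cyclic symmetry.
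\end{proof}

\subsection{The last cohomology group}

Put $B(L)=\M^m(L)/\partial\M^{m-1}(L)$. It is generated by the symbols $[v_1]\wedge\dots\wedge[v_m]$ attached to bases. They are skew-symmetric, do not depend on the signs of the $v_i$, and are subject to
\begin{equation}\label{three}
[v]\wedge[w]\wedge\cdots=[v]\wedge[w-v]\wedge\cdots+[w-v]\wedge[w]\wedge\cdots .
\end{equation}
Apartment classes satisfy these relations, so there is a map $\alpha:B(L)\to\St(L)$.

The following theorem is due to Ash--Rudolph \cite{AR} and Bykovski\u{\i} \cite{By}. We include a proof by residues. The idea of adapting Milnor's argument for the $K$-theory of $F(t)$ to this purpose comes from \cite{CRR}.

\begin{proposition}\label{byk}
The map $\alpha$ is an isomorphism for every $m$.
\end{proposition}

\begin{proof}
Use induction on $m$; the case $m=1$ is clear. For a primitive vector $v$ there is a residue map $r_v:\St(L)\to\St(L/\Z v)$, which retains the flags beginning with the line $\Q v$. It sends the apartment of $(v,w_2,\dots,w_m)$ to that of $(\bar w_2,\dots,\bar w_m)$, and kills the apartments not containing $\Q v$.

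Fix a non-zero $f:L\to\Z$. Let $B_R\subset B(L)$ be spanned by the symbols with all $|f(v_i)|\le R$, so that $B_0=0$. For $v$ primitive with $f(v)=R>0$ put
$$
s_v:B(L/\Z v)\lra B_R/B_{R-1},\qquad [\bar w_2]\wedge\dots\wedge[\bar w_m]\longmapsto[v]\wedge[w_2]\wedge\dots\wedge[w_m],
$$
using lifts with $|f(w_i)|<R$. Two such lifts of a vector differ by $\pm v$, so by (\ref{three}) the choice does not matter. Any two vectors have lifts with $0\le f<R$, and then their difference has $|f|<R$. So $s_v$ respects the relations.

The images of the $s_v$ generate $B_R/B_{R-1}$. Indeed, if $f(v)=f(w)=R$, then (\ref{three}) lowers the number of vectors with $|f|=R$. Next, $r_v\alpha$ kills $B_{R-1}$ and the image of $s_{v'}$ for $v'\ne v$, while $r_v\alpha s_v$ is an isomorphism by induction. Hence $B_R\cap\ker\alpha\subset B_{R-1}$, and $\alpha$ is injective.

Given $x\in\St(L)$, subtract elements of $\alpha(B_R)$ for decreasing $R$ until $r_v(x)=0$ whenever $f(v)\neq0$. Then $x$ is supported on the subspaces $U$ that meet $H=\ker f\otimes\Q$ non-trivially. They form a contractible complex, via $U\supset U\cap H\subset H$. A reduced cycle of top dimension in it is zero. So $\alpha$ is surjective.
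\end{proof}

\section{Graphs and the geometry of symmetric spaces}

From now until Section \ref{s5} we assume $m\le4$.

\subsection{The Voronoi complex as a complex of graphs}

Consider the exterior algebra over $\Z$ on the symbols $\varphi(v)=\varphi(-v)$, for $v\in L$ primitive. Take a connected simple graph whose vertex set is an affine basis, and identify an edge $uu'$ with the pair of vectors $\pm(u-u')$. We call the resulting set of vectors a \emph{cell}, and identify it, up to sign, with the product of the corresponding $\varphi(v)$.

Different graphs may give the same cell. However, the cycles of the graph are the minimal dependent subsets of the cell, so they depend on the cell only.

Let $\G_j(L)$ be spanned by the cells with $m+j$ edges. The differential $d:\G_j\to\G_{j-1}$ is the derivation with $d\varphi(v)=-1$, followed by discarding the disconnected graphs.

\paragraph{Voronoi's decomposition.} A perfect form on $L$ determines a polytope, the convex hull of the tensors $v\otimes v$ for its minimal vectors $v$. The faces of these polytopes are the Voronoi cells. Those whose vectors span $L\otimes\Q$ generate the Voronoi complex. We use two classical facts.
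\begin{enumerate}
\item[(V1)] The homology of the Voronoi complex is $\St(L)$, placed in degree $m-1$ \cite{V,AGM}.
\item[(V2)] Up to equivalence and scaling, the perfect forms of rank $\le4$ are those of the root lattices $A_1,\dots,A_4$ and $D_4$ \cite{KZ}.
\end{enumerate}

\begin{lemma}\label{vor}
The complex $\G_\bullet(L)$, shifted by $m-1$, is a subcomplex of the Voronoi complex. It contains all Voronoi cells of dimension $\le7$. Hence $\Hh_j(\G_\bullet(L))=0$ for $1\le j\le3$.
\end{lemma}

\begin{proof}
The roots of $A_m$ are the differences of an affine basis, and every affine basis arises in this way. The polytope is a simplex, whose faces are the graphs on this basis. It remains to treat the faces of dimension $\le7$ of the $D_4$ polytope.

The twelve pairs of roots $\pm e_i\pm e_j$ form three orthogonal frames, indexed by $12|34$, $13|24$ and $14|23$. The sum of $v\otimes v$ is the same for each frame. As the twelve tensors span a space of dimension ten, these equalities generate all relations among them. The common sum is proportional to the barycenter. So a proper face misses a root of every frame, and is therefore a simplex.

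A face of dimension $\le7$ thus misses two roots of some frame, say $14|23$. Permuting the coordinates and changing signs, we may assume that it misses $e_1+e_2$ and $e_1+e_3$. It also misses a root of the frame $14|23$ other than $e_2-e_3$, which we may take to be $e_2+e_3$ or $e_1+e_4$. The nine remaining roots are then differences of the points
$$
\{e_1,e_2,e_3,e_4,-e_4\},\qquad\text{respectively}\qquad\{e_1,e_2,e_3,e_4,\ e_2+e_3+e_4\}.
$$
Both sets are translates of affine bases of $D_4$.
\end{proof}

\subsection{The realization of a polygon}

Define $\psi[v_1,\dots,v_m]\in\G_{m-1}(L)$ by $\psi[v]=\varphi(v)$ and
\begin{equation}\label{rec}
\psi[v_1,\dots,v_m]=\varphi(v_1+\dots+v_m)\sum_{k=1}^{m-1}\psi[v_1,\dots,v_k]\,\psi[v_{k+1},\dots,v_m].
\end{equation}
This is the signed sum of the triangulations of the polygon, written as a Berends--Giele recursion \cite{BG}. It is odd, each term having $2m-1$ edges.

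Write $(ij)=\varphi(u_i-u_j)$, and let $\sigma=(n1)(12)\cdots(mn)$ be the product of the sides. Expanding (\ref{rec}) gives
\begin{equation}\label{expl}
\psi\langle u_1:\dots:u_n\rangle=\sigma\tau,\qquad
\tau=\begin{cases}1,&n=3,\\ (24)-(13),&n=4,\\ \Cyc_5\,(14)(13),&n=5.\end{cases}
\end{equation}

\begin{lemma}\label{psi}
The map $\psi$ is well defined on $\widehat\M^1(L)$. If it is extended multiplicatively, then $d\psi=\psi\partial$ on polygons.
\end{lemma}

\begin{proof}
Negating all sides changes nothing. A rotation multiplies both $\sigma$ and $\tau$ by $(-1)^m$. For $n=3,4,5$ the reflection $i\mapsto n+1-i$ multiplies $\sigma$ by $-,-,+$ and $\tau$ by $+,-,-$. This proves the dihedral relations.

Apply (\ref{rec}) to a shuffle $a\sh b$ of two non-empty words. The sum runs over $\psi[a'\sh b']\,\psi[a''\sh b'']$, where $a=a'a''$ and $b=b'b''$. By induction on the length, only $\psi[a]\psi[b]+\psi[b]\psi[a]=0$ is left. This proves the first shuffle relations.

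In $d(\sigma\tau)$ the terms where a diagonal is deleted cancel, as one sees from $\tau$. Deleting the side $(n1)$ gives minus the sum in (\ref{rec}). By cyclic symmetry the other sides give its cyclic shifts. The total is the image of (\ref{diff}).
\end{proof}

\section{Modular and Voronoi complexes for $\GL_m$}\label{s4}

Two edges of a graph lie in the same \emph{block} if they are equal or lie on a common cycle. So the blocks depend on the cell only. Deleting an edge without disconnecting the graph does not decrease the number of blocks. Let $d_0$ be the part of $d$ which preserves this number. Let $(\I_\bullet(L),d_0)$ be the complex spanned by the cells with one block. For $m\geq2$ these come from the two-connected graphs.

\subsection{Cells with one block}\label{s41}

\begin{proposition}\label{key}
One has $\Hh_j(\I_\bullet(L))=0$ for $j<m-1$, and $\psi$ induces an isomorphism
$$
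\M^1(L)\stackrel{\sim}{\lra}\Hh_{m-1}(\I_\bullet(L)).
$$
If $m\le3$, there is no other homology.
\end{proposition}

For $m=1,2$ the only graphs are the edge and the triangle, and the claim is clear. For $m=3$ the only graph of degree $3$ is the complete one. On it $d_0=d$, which is injective by Lemma \ref{vor}. This proves the last sentence. We prove the rest, for $m=3,4$, in three steps.

\paragraph{1. Dissected polygons give the first shuffle relations.} Let $P_\bullet\subset\I_\bullet(L)$ be spanned by the polygons with a set of non-crossing diagonals. Deleting a side of such a graph creates a cut vertex. So $d_0$ only deletes diagonals, and $P_\bullet$ is a subcomplex. We claim that
\begin{equation}\label{step1}
\Hh_j(P_\bullet)=0\ \text{ for } j\ne m-1,\qquad \psi:\widehat\M^1(L)\stackrel{\sim}{\lra}\Hh_{m-1}(P_\bullet).
\end{equation}

The boundary of a dissected polygon is its only Hamiltonian cycle. So both $P_\bullet$ and $\widehat\M^1(L)$ split into direct sums indexed by the unordered set of sides $\{v_1,\dots,v_n\}$, taken up to a common sign. Fix one summand.

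In $\widehat\M^1(L)$ this summand is generated by the $(m-1)!$ polygons ending in $v_m,v_n$. Indeed, by dihedral symmetry any other polygon is $\pm\langle w,v_m,x,v_n\rangle$, with $x$ a single side. The relation $\langle x\sh wv_m,v_n\rangle=0$ expresses it through these. It remains to see that the homology is concentrated in degree $m-1$, and that $\psi$ sends these generators to a basis of it.

A diagonal is a vector $\pm(v_i+v_j)$; we denote it by $\{ij\}$. For $m=3$ there are three diagonals, $\{34\},\{23\},\{13\}$, and at most one is present. So the summand of $P_\bullet$ is the augmented chain complex of three points. Up to sign, the two generators go to $\{34\}-\{23\}$ and $\{34\}-\{13\}$, a basis of the cycles.

For $m=4$ there are ten diagonals, and two of them occur together exactly when the pairs are disjoint. So the summand of $P_\bullet$ is the augmented chain complex of the Petersen graph. The paths of length $\le2$ from $\{45\}$ form a spanning tree. The six edges outside it join $\{i4\}$ to $\{j5\}$, where $\{i,j,k\}=\{1,2,3\}$. By (\ref{expl}), $\psi\langle v_j,v_k,v_i,v_4,v_5\rangle$ is, up to sign, the closed path
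$$
\{45\},\ \{jk\},\ \{i4\},\ \{j5\},\ \{ik\},\ \{45\}.
$$
These are the six fundamental cycles of the tree. This proves (\ref{step1}).

\paragraph{2. The other graphs, except wheels, cancel.} A \emph{wheel} consists of an $m$-gon, the rim, and a hub joined to its vertices by $m$ spokes. For $m=3$ it is the only two-connected graph that is not a dissected polygon.

Let $m=4$. The complement of a two-connected graph on five vertices has all valencies $\le2$, so it is a union of paths and cycles. The complements with $2$ to $5$ edges are the following; a $k$-path has $k$ edges, and isolated vertices are omitted.
\begin{center}
\begin{tabular}{c|l|l|c}
degree & complement & graph & Hamiltonian cycles\\ \hline\hline
1 & $5$-cycle & pentagon & 1\\ \hline
2 & $4$-path & pentagon with a diagonal & 1\\
  & triangle and an edge & $K$, the complete bipartite $K_{2,3}$ & 0\\ \hline
3 & $3$-path & triangulated pentagon & 1\\
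  & triangle & $K^+$ & 0\\
  & $2$-path and an edge & $S$, a wheel minus a spoke & 2\\ \hline
4 & $2$-path & $S^+$ & 2\\
  & two edges & $W$, the wheel & 4
\end{tabular}
\end{center}
The one other possibility, a $4$-cycle, is the complement of a graph with a cut vertex. The first and last columns show that the type depends on the cell only.

For $X=K,S$ the graph $X^+$ is obtained by joining the two neighbours of a two-valent vertex. This operation, too, depends on the cell only. Indeed, the pairs of edges $e,e'$ at two-valent vertices are the only pairs whose removal lowers the rank, and the new edge is the one of $e\pm e'$ lying in the span of the other edges. For $K$ the three pairs give the same new edge.

Deleting one edge at a time we find
\begin{equation}\label{plus}
d_0K^+=\pm K,\qquad d_0S^+=\pm S\pm K^+ +(\text{four triangulated pentagons}).
\end{equation}
In particular $X\mapsto X^+$ is a bijection on cells. Let $A_\bullet$ be spanned by the cells of types $K^+,S^+$ and their boundaries. By (\ref{plus}) it is acyclic, and it is a complement to $P_\bullet$ in the degrees $\le3$. For $m=3$ put $A_\bullet=0$.

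In both cases $\I_\bullet(L)/A_\bullet$ equals $P_\bullet$ in the degrees $\le m-1$, and has the wheels as a basis in degree $m$. Denote by $z(W)\in P_{m-1}$ the boundary of a wheel $W$ in this quotient. By (\ref{step1}), $\Hh_j(\I_\bullet(L))=0$ for $j<m-1$, and $\Hh_{m-1}(\I_\bullet(L))$ is the quotient of $\psi(\widehat\M^1(L))$ by the cycles $z(W)$.

\paragraph{3. Wheels give the second shuffle relations.} Let $W$ have hub $u_0$ and rim $u_1,\dots,u_m$. Its Hamiltonian cycles are the polygons $\Pi_1,\dots,\Pi_m$ of (\ref{wheel}). We claim that
\begin{equation}\label{step3}
z(W)=\pm\,\psi(\Pi_1+\dots+\Pi_m).
\end{equation}

For $m=3$ we have $z(W)=d_0W$. For $m=4$, deleting a spoke gives a cell $S_i$, which we replace by triangulated pentagons inside $S_i^+$, using (\ref{plus}). A Hamiltonian cycle of $S_i^+$ uses both edges at the two-valent vertex. So it avoids the new edge, and is one of the $\Pi_j$. In both cases, therefore, $z(W)$ is a combination of triangulations of $\Pi_1,\dots,\Pi_m$.

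These polygons have different sets of sides, so each of the $m$ parts of $z(W)$ is a cycle. The triangulations of one polygon are two points if $m=3$, and the edges of a $5$-cycle in the Petersen graph if $m=4$. Hence $z(W)=\sum c_i\,\psi(\Pi_i)$ with $c_i\in\Z$.

Deleting a rim edge from $W$ gives a triangulation of some $\Pi_i$. It contains all spokes, so it lies in no $S_j^+$. Thus this $c_i$ is $\pm1$. Finally, the rotation of the wheel is an automorphism of $L$ taking $\Pi_i$ to $\Pi_{i+1}$. It permutes the spokes and the rim edges by permutations of the same sign, so it fixes $W$ and $z(W)$. Hence all $c_i$ are equal, which proves (\ref{step3}).

By Lemma \ref{pres}, Proposition \ref{key} follows. \qed

\subsection{Proof of Theorem \ref{T1}}

The blocks of a cell span sublattices whose direct sum is $L$, as one sees from a spanning tree. Conversely, given a splitting of $L$ and a cell in each summand, gluing the graphs at one vertex gives a cell in $L$. So the part of $(\G_\bullet(L),d_0)$ with $k$ blocks is
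$$
\bigoplus_{L=L_1\oplus\dots\oplus L_k}\I_\bullet(L_1)\otimes\dots\otimes\I_\bullet(L_k),
$$
the sum being over unordered splittings.

Filter $\G_\bullet(L)$ by the number $k$ of blocks, and let $j$ be the degree. If $k\ge2$, all factors but at most one have rank $\le2$, and these are free groups in a single degree. So Proposition \ref{key} computes the first page:
$$
E^1_{k,\,m-k}=\M^k(L),\qquad 1\le k\le m .
$$
All other terms vanish, except possibly those with $k=1$ and $j\ge m$. The differential $d^r$ goes from $(k,j)$ to $(k+r,j-1)$. So these extra terms neither receive nor support a differential, and $d^r=0$ for $r\ge2$. By Lemma \ref{psi}, $d^1=\partial$. Therefore
$$
\Hh^k(\M^*(L))=\Hh_{m-k}(\G_\bullet(L)),\qquad 1\le k\le m .
$$
For $k<m$ this vanishes by Lemma \ref{vor}. For $k=m$ it is $\St(L)$ by Proposition \ref{byk}. \qed

\section{Applications}\label{s5}

\subsection{Proof of Theorem \ref{T2}}

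We omit $L$ from the notation. Borel--Serre duality \cite{BS}, with the sign character as in \cite[Theorem C]{PS}, reads
\begin{equation}\label{dual}
\Hh_j(\Gamma,\St\otimes V)=\Hh^{m(m-1)/2-j}(\Gamma,V\otimes\varepsilon^{m-1}).
\end{equation}
Part ii) follows from Proposition \ref{byk} and the right exactness of $\otimes_\Gamma V$.

Let $2\le m\le4$. Put $Z=\M^{m-2}/\partial\M^{m-3}$, where $\M^k=0$ for $k\le0$. Theorem \ref{T1} gives an exact sequence
$$
0\lra Z\lra\M^{m-1}\lra\M^m\lra\St\lra0 .
$$
The part of $\M^k\otimes\Q$ where all factors have rank $\le2$ is a direct sum of lines, permuted by $\Gamma$ with finite stabilizers. So it is projective over $\Q[\Gamma]$. This applies to all of $\M^{m-1}$ and $\M^m$. By dimension shifting and right exactness,
\begin{align}
\Hh_j(\Gamma,\St\otimes V)&=\Hh^{m-j}(\M^*\otimes_\Gamma V),\qquad j=0,1,2,\label{low}\\
\Hh_3(\Gamma,\St\otimes V)&=\Hh_1(\Gamma,Z\otimes V).\label{h3}
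\end{align}
Now (\ref{dual}) and (\ref{low}) prove i).

For $m=4$ the sequence $0\to\M^1\to\M^2\to Z\to0$ gives
$$
\Hh_1(\Gamma,\M^2\otimes V)\lra\Hh_1(\Gamma,Z\otimes V)\lra\Hh^1(\M^*\otimes_\Gamma V)\lra0 .
$$
The middle term is $\Hh^3(\Gamma,V\otimes\varepsilon)$ by (\ref{dual}) and (\ref{h3}). Only the splittings of ranks $3$ and $1$ contribute to the left term. By Shapiro's lemma it equals $\bigoplus_s\Hh_1(\Gamma_s,\M^1(L_3)\otimes V)$. The map $\Gamma_s\to\mathrm{Aut}(L_3)$ has finite kernel and an image of finite index. So (\ref{dual}) and (\ref{h3}) in rank $3$ identify the summand with $\Hh^0(\Gamma_s,V)$. This proves iii). \qed

\subsection{The correction term is needed}\label{s52}

\begin{proposition}\label{counter}
For $\Gamma=\GL_4(\Z)$ one has $\M^1\otimes_\Gamma\Q=0$, while $\Hh^3(\Gamma,\varepsilon)\ne0$.
\end{proposition}

\begin{proof}
The group $\GL_m(\Z)$ is transitive on polygons. So for $m\ge2$ a shuffle relation kills the rational coinvariants of $\M^1$.

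Cells have finite stabilizers. By (V1), Lemma \ref{vor} and (\ref{dual}), it follows that $\Hh^3(\Gamma,\varepsilon)=\Hh_3(\G_\bullet\otimes_\Gamma\Q)$. A cell is zero in this complex exactly when some element of $\Gamma$ induces an odd permutation of its edges.

The cells of degree $4$ have type $S^+$ or $W$, and each has a reflection exchanging three pairs of edges. So there are no boundaries in degree $3$.

Let $X$ be the complete graph on four vertices with one pendant edge $w$. Its stabilizer fixes $\pm w$ and permutes the four triangles. The other six edges correspond to pairs of triangles, and are therefore permuted evenly. So $X\neq0$. Each term of $dX$ has the form $\{v_1,v_2,v_3,v_4,v_1+v_2,w\}$ with $\sum v_i=0$, and exchanging $v_1$ with $v_2$ shows that it is zero. Thus $X$ is a non-trivial cycle.
\end{proof}

The non-vanishing is known \cite{LS,H}. It is the case of trivial coefficients of the summand $\Q$ in Horozov's theorem, which is questioned in \cite[Section 5]{G19}.

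\subsection{Proof of Theorem \ref{T3}}

\paragraph{Motivic correlators.} We use the following properties of the elements $\Cor(z_1,\dots,z_n)\in\mathcal C_m(\mu_p)$, $z_i\in\mu_p$. The second shuffle property in b), for the ratios, is Malkin's theorem \cite{Mal}; the others are in \cite{G08}.
\begin{enumerate}
\item[a)] They span $\mathcal C_m(\mu_p)$, and are invariant under cyclic shifts and under rescaling by $\mu_p$. One has $\mathcal C_1(\mu_p)=\Z[\zeta_p,1/p]^*\otimes\Q$, with $\Cor(z_1,z_2)=z_1-z_2$ for $z_1\ne z_2$, and $\Cor(z,z)=0$.
\item[b)] They satisfy the shuffle relations in the points $z_i$, and also in the ratios $z_{i+1}/z_i$. (Terms of lower depth vanish in $\mathcal C_m(\mu_p)$.)
\item[c)] The cobracket is $-\Cyc_n\sum_{k=2}^{m}\Cor(z_1,\dots,z_k)\wedge\Cor(z_k,\dots,z_n)$.
\end{enumerate}
The terms of c) containing a factor $\Cor(z,z)$ cancel in pairs, by cyclic symmetry. So c) remains true in $\widehat{\mathcal C}_\bullet(\mu_p)$ if we redefine $\Cor(z,z)=\gamma^{\mathcal M}$.

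\paragraph{The comparison.} We follow \cite[Section 5]{G19}. Put
$$
\mathcal D_m=\M^1(\Z^m)\otimes_{\GL_m(\Z)}\Q[\mathrm{Hom}(\Z^m,\mu_p)].
$$
By Shapiro's lemma, the weight $m$ part of $\Lambda^*\mathcal D_\bullet$ is $\M^*(\Z^m)\otimes_{\GL_m(\Z)}\Q[\mathrm{Hom}(\Z^m,\mu_p)]$. So $\partial$ makes $\mathcal D_\bullet$ a Lie coalgebra.

For $m\ge2$ the trivial character contributes zero to this complex. Indeed, a factor of rank $\ge2$ has no coinvariants, as noted in Proposition \ref{counter}, and factors of rank $1$ anticommute. The non-trivial characters form one orbit. Hence the weight $m$ part of $\Lambda^*\mathcal D_\bullet$ is $\M^*\otimes_{\Gamma_1(m;p)}\Q$, whose cohomology is given by Theorem \ref{T2}.

By a)--c) there is a surjection of Lie coalgebras
$$
\mathcal D_\bullet\lra\widehat{\mathcal C}_\bullet(\mu_p),\qquad \langle u_1:\dots:u_n\rangle\otimes\chi\longmapsto\Cor(\chi(u_1),\dots,\chi(u_n)).
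$$
It is bijective in weight $1$, where both sides have dimension $1+\lfloor p/2\rfloor$. Suppose it is bijective in the weights below $m$. Then the two cochain complexes of weight $m$ agree in the degrees $\ge2$, and the kernel in degree $1$ consists of cocycles. So their cohomology agrees in the degrees $\geq2$, and the map on $\Hh^1$ is onto, with the same kernel as the map in weight $m$.

Now $\Hh^1_{(2)}(\mathcal D_\bullet)=\Hh^0(\Gamma_1(2;p),\varepsilon)=0$, since $\mathrm{diag}(-1,1)\in\Gamma_1(2;p)$. Also $\Hh^1_{(3)}(\mathcal D_\bullet)=\Hh^1(\Gamma_1(3;p),\Q)=0$, since a subgroup of finite index in $\GL_3(\Z)$ has finite abelianization \cite{Ka}. So the map is bijective in the weights $\le3$, and the claims for $m\le4$ follow from Theorem \ref{T2}~i) and iii). The group $\Hh^m_{(m)}$ involves only the weights $1$ and $2$, so for every $m$ it is given by Theorem \ref{T2}~ii). \qed

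\end{document}
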